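\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Assouad dimensions of complementary sets: a short proof]{A short proof of the Garc\'ia--Hare--Mendivil theorem on complementary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'ia, Hare and Mendivil found the extreme Assouad and Lower Assouad dimensions of the compact null subsets of the line with prescribed gap lengths. They also showed that, under regularity conditions, all intermediate values occur. We give a short, self-contained proof of these results with the same hypotheses. The extreme values come from averaging local covering numbers. The intermediate values come from the fact that a doubling sequence can absorb any smaller sequence of gaps.
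\end{abstract}

\section{Introduction}

The Assouad dimension $\dim_A$ and the Lower Assouad dimension $\dim_L$ measure the thickest and the thinnest parts of a set. This note concerns how far they are determined, for a compact null subset of $\mathbb R$, by the lengths of its gaps.

Let $a=\{a_j\}$ be a positive, decreasing, summable sequence, and let $\mathscr C_a$ be the family of its complementary sets, that is, the compact null sets with these gap lengths. The family contains a Cantor set $C_a$ and a countable set $D_a$, both defined in Section \ref{prelim}. Besicovitch and Taylor \cite{BT} showed that the Hausdorff dimensions of its members fill $[0,\dim_H C_a]$, whereas the box dimensions are constant on it \cite[Section 3.2]{Fal}. The Assouad-type dimensions were treated by Garc\'ia, Hare and Mendivil \cite{GHM}. To state their results, put
\[
T_j=\sum_{i\ge j}a_i,\qquad s_n=2^{-n}T_{2^n},
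\]
and call $a$ \emph{doubling} if $a_j\le\tau a_{2j}$ for some constant $\tau$ and all $j$.

\begin{main}[\cite{GHM}]
Let $a$ be a positive, decreasing, summable sequence.
\begin{enumerate}
\item Every $E\in\mathscr C_a$ satisfies $\dim_A C_a\le\dim_A E\le\dim_A D_a$. Moreover, $\dim_A D_a$ is $0$ if $\sup T_j/a_j<\infty$, and is $1$ otherwise.
\item If $a$ is doubling, then $\{\dim_A E:E\in\mathscr C_a\}=[\dim_A C_a,1]$.
\item Every $E\in\mathscr C_a$ satisfies $0=\dim_L D_a\le\dim_L E\le\dim_L C_a$.
\item If $\sup s_{n+1}/s_n<1/2$, then $\{\dim_L E:E\in\mathscr C_a\}=[0,\dim_L C_a]$.
\end{enumerate}
\end{main}

An example in \cite{GHM} shows that (2) can fail without the doubling hypothesis. The theorem was extended to $\Phi$-dimensions in \cite{GHM2}. Analogues for the intermediate dimensions appear in \cite{AM,An}, and \cite{ACM} surveys the subject.

We prove all four parts, together with the versions of (2) and (4) for central Cantor sets given in \cite{GHM}. Two observations do most of the work.

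The first is that a ratio $N_r(E)/N_R(E)$ of global covering numbers is, up to constants, an average of the local covering numbers $N_r(B(x,R)\cap E)$. This ratio depends only on the gap lengths, and for $C_a$ all the terms of the average are comparable. So every $E\in\mathscr C_a$ has a ball at least as thick, and a ball at least as thin, as the balls of $C_a$. This replaces the two separate extremality proofs in \cite{GHM}, with their case distinctions and their search for levels at which the gaps are large.

The second is that one need not build a set of a given dimension from terms of $a$. If $a$ is doubling and $b_j\le Ma_j$, then merging $b$ into $a$ changes the terms only by bounded factors. We may therefore place \emph{any} Cantor set with small enough gaps beside $C_a$, and repair the gap lengths with a single bi-Lipschitz map. The longest proof in \cite{GHM} is an inductive selection of gaps followed by a case-by-case covering estimate. Here it is replaced by one explicit central Cantor set.

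The ingredients have earlier sources. Lemma \ref{tube} is classical \cite[Section 3.2]{Fal}, and the resulting comparability of covering numbers on $\mathscr C_a$ is also used in \cite[Section 4]{GHM2}. Sets whose local covering numbers are all comparable are the equi-homogeneous sets of \cite{ORS,HORS}, where central Cantor sets are shown to have this property and local covers are compared with global ones as in Lemma \ref{average}. The dimension formulas in Theorem \ref{cantor} are a form of those in \cite{GHM}; see \cite{LLMX,ORS} for central Cantor sets. Rescaling gaps by a bi-Lipschitz map, and taking the union of a model set with a copy of $C_a$, are ideas from \cite{GHM}. Our contribution is the two shortcuts above. None of the earlier results just listed is assumed.

Section \ref{prelim} contains the definitions and tools. Parts (1) and (2) are proved in Section \ref{upper}, and parts (3) and (4) in Section \ref{lower}.

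\section{Preliminaries}\label{prelim}

\subsection{Definitions and terminology}

Decreasing means non-increasing, and $|\cdot|$ is Lebesgue measure. We write $X\lesssim Y$ if $X\le cY$ for a constant $c$ that does not depend on the points, radii or indices involved. We write $X\sim Y$ if $X\lesssim Y\lesssim X$. The \emph{$n$-th block} of indices, for $n\ge0$, is $\{j:2^n\le j<2^{n+1}\}$.

\medskip
\textbf{Assouad-type dimensions.} Let $F\subset\mathbb R$ be non-empty and compact, let $B(x,R)=[x-R,x+R]$, and let $N_r(F)$ be the least number of such balls of radius $r$ that cover $F$. Then $\dim_A F$ is the infimum of the $\beta\ge0$ such that, for some $\rho>0$,
\begin{equation}\label{defA}
\sup_{x\in F}N_r(B(x,R)\cap F)\lesssim (R/r)^\beta\qquad(0<r<R<\rho).
\end{equation}
Similarly, $\dim_L F$ is the supremum of the $\beta\ge0$ such that, for some $\rho>0$,
\begin{equation}\label{defL}
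\inf_{x\in F}N_r(B(x,R)\cap F)\gtrsim (R/r)^\beta\qquad(0<r<R<\rho).
\end{equation}
We use the following immediate consequences of the definitions (see \cite{Fr}). Both dimensions lie in $[0,1]$ and are bi-Lipschitz invariant. A set with an isolated point has $\dim_L=0$. For a union of two disjoint compact sets, $\dim_A$ is the maximum of the two values and $\dim_L$ is the minimum, since a small ball meets only one of the sets.

\medskip
\textbf{Complementary sets.} The \emph{gaps} of a compact set are the bounded components of its complement. Let $a$ be a positive sequence, not necessarily decreasing, with finite sum $L$. The family $\mathscr C_a$ consists of the sets obtained by deleting from $[0,L]$ disjoint open intervals of lengths $a_1,a_2,\dots$. These sets are compact and null, and the family does not depend on the order of the terms. We define $T_j$ and $s_n$ as above and put $D_a=\{0,T_1,T_2,\dots\}\in\mathscr C_a$. Note that
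\begin{equation}\label{mean}
s_n-2s_{n+1}=2^{-n}\sum_{2^n\le j<2^{n+1}}a_j>0 .
\end{equation}

\medskip
\textbf{Associated Cantor sets.} Start with $I_1=[0,L]$, and split each closed interval $I_p$, from left to right, into $I_{2p}$, a gap of length $a_p$, and $I_{2p+1}$, where
\begin{equation}\label{length}
|I_p|=\sum_{m\ge0}\ \sum_{0\le i<2^m}a_{2^mp+i}.
\end{equation}
The intervals of \emph{step $n$} are the $I_p$ with $p$ in the $n$-th block. Their average length is $s_n$. The set $C_a\in\mathscr C_a$ consists of the points that lie in an interval of every step.

We call $C_a$ \emph{balanced} if $|I_p|$ is a decreasing function of $p$. By \eqref{length}, this holds whenever $a$ is decreasing. In a balanced set the intervals of step $n$ have length at least $s_{n+1}$ and, for $n\ge1$, at most $s_{n-1}$.

\medskip
\textbf{Central Cantor sets.} Suppose that $0<\ell_{n+1}<\ell_n/2$ for $n\ge0$ and that $2^n\ell_n\to0$. Let $b_j=\ell_n-2\ell_{n+1}$ on the $n$-th block. We call $C_b$ the \emph{central Cantor set with lengths $\ell_n$}. All its intervals of step $n$ have length $\ell_n$, so it is balanced, although $b$ need not be decreasing.

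\subsection{Merging gap sequences}

The next proposition produces all the intermediate dimensions.

\begin{proposition}\label{merge}
Let $a$ be decreasing, summable and doubling, and let $0<b_j\lesssim a_j$. Then some $E\in\mathscr C_a$ satisfies
\[
\dim_A E=\max(\dim_A C_a,\dim_A C_b),\qquad \dim_L E=\min(\dim_L C_a,\dim_L C_b).
\]
\end{proposition}

\begin{proof}
Let $H$ be the union of $C_a$ and a translate of $C_b$ lying at distance $a_1$ to its right. Then $H$ has the stated dimensions. Let $c_1\ge c_2\ge\cdots$ be the lengths of its gaps. Clearly $c_j\ge a_j$.

Choose $M\ge1$ with $b_j\le Ma_j$ for all $j$. At most $2j-1$ gaps of $H$ are longer than $Ma_j$: at most $j-1$ from each Cantor set, and the gap between the two. Hence
\[
c_{2j+1}\le c_{2j}\le Ma_j\le M\tau^2a_{4j}\le M\tau^2a_{2j+1}\le M\tau^2a_{2j},
\]
and so $c_j\sim a_j$. Let $w=a_j/c_j$ on the $j$-th gap of $H$. As $H$ is null, $w\sim1$ almost everywhere on $[0,\max H]$. Therefore $\varphi(x)=\int_0^xw$ is a bi-Lipschitz map of this interval onto $[0,L]$. It sends the $j$-th gap to an interval of length $a_j$, so $E=\varphi(H)$ belongs to $\mathscr C_a$.
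\end{proof}

\subsection{Covering numbers}

An \emph{$r$-net} of $F$ is a maximal subset whose points are at mutual distances greater than $r$. The balls of radius $r$ centred on an $r$-net cover $F$.

\begin{lemma}\label{tube}
If $F$ is a non-empty compact null set with gaps $U_j$, then
\[
N_r(F)\le 1+\sum_j\min(|U_j|/r,1)\le 3N_r(F).
\]
In particular, $N_r(E)\sim N_r(C_a)$ for $E\in\mathscr C_a$.
\end{lemma}

\begin{proof}
The middle expression equals $|F+[0,r]|/r$. The set $F+[0,r]$ is covered by $N_r(F)$ intervals of length $3r$. It also contains the disjoint intervals $[x,x+r]$, for $x$ in an $r$-net of $F$, and there are at least $N_r(F)$ of these.
\end{proof}

\begin{lemma}\label{average}
If $F\subset\mathbb R$ is non-empty and compact, and $0<r<R$, then
\[
\frac14\inf_{x\in F}N_r(B(x,R)\cap F)\le\frac{N_r(F)}{N_R(F)}\le2\sup_{x\in F}N_r(B(x,R)\cap F).
\]
\end{lemma}

\begin{proof}
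Let $X$ be an $R$-net of $F$. A ball of radius $R$ contains at most two points of $X$, so $N_R(F)\le\#X\le2N_R(F)$. The balls $B(x,R)$, $x\in X$, cover $F$, and a ball of radius $r$ meets at most four of them. Hence
\[
N_r(F)\le\sum_{x\in X}N_r(B(x,R)\cap F)\le4N_r(F).
\]
Now divide by $\#X$.
\end{proof}

\subsection{Assouad-type dimensions of $C_a$}

For $0<t<s_1$, let $\nu(t)\ge2$ be the integer with $s_{\nu(t)}\le t<s_{\nu(t)-1}$. A positive sequence $\{u_n\}$ is \emph{almost decreasing} if $u_m\lesssim u_k$ for $m\ge k$, and \emph{almost increasing} if $u_m\gtrsim u_k$ for $m\ge k$. Changing finitely many terms affects neither property.

\begin{theorem}\label{cantor}
If $C_a$ is balanced, then
\begin{equation}\label{hom}
N_r(B(x,R)\cap C_a)\sim2^{\nu(r)-\nu(R)}\qquad(x\in C_a,\ 0<r<R<s_1).
\end{equation}
Consequently,
\begin{align*}
\dim_A C_a&=\inf\{\beta\ge0: 2^ns_n^\beta\text{ is almost decreasing}\},\\
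\dim_L C_a&=\sup\{\beta\ge0: 2^ns_n^\beta\text{ is almost increasing}\}.
\end{align*}
\end{theorem}

\begin{proof}
Put $k=\nu(R)$ and $m=\nu(r)$. We count the intervals of step $m+1$, which have length at most $r$.

The intervals of step $k-2$ are longer than $R$, so $B(x,R)$ meets at most three of them. It therefore meets at most $24\cdot2^{m-k}$ intervals of step $m+1$, which gives the upper bound in \eqref{hom}. For the same reason, any ball of radius $r$ meets at most $24$ intervals of step $m+1$. But $B(x,R)$ contains the interval of step $k+1$ around $x$, and hence contains $2^{m-k}$ intervals of step $m+1$, each of which meets $C_a$. This gives the lower bound.

By \eqref{hom}, taking $R=s_k$ and $r=s_m$ shows that \eqref{defA} forces $2^ns_n^\beta$ to be almost decreasing, and that \eqref{defL} forces it to be almost increasing. Conversely, for general $r<R<s_1$ we have $s_k/s_{m-1}\le R/r\le s_{k-1}/s_m$. If $2^ns_n^\beta$ is almost decreasing, then
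\[
2^{m-k}\lesssim(s_k/s_{m-1})^\beta\le(R/r)^\beta
\]
for $m>k$, and $2^{m-k}\le(R/r)^\beta$ is trivial for $m=k$. If it is almost increasing, then $2^{m-k}\gtrsim(s_{k-1}/s_m)^\beta\ge(R/r)^\beta$.
\end{proof}

\section{The Assouad dimensions of complementary sets}\label{upper}

\subsection{Maximal Assouad dimension}

The maximality of $\dim_A D_a$ follows from a dichotomy.

\begin{proposition}\label{dich}
Let $a$ be decreasing and summable. If $\sup T_j/a_j<\infty$, then $\dim_A E=0$ for every $E\in\mathscr C_a$. Otherwise $\dim_A D_a=1$.
\end{proposition}

\begin{proof}
Suppose that $T_j\le Ma_j$ for all $j$. Then $T_{j+1}\le qT_j$ with $q=1-1/M<1$, so $a_{k+i}\le q^iT_k\le Mq^ia_k$. Let $x\in E$ and $0<r<R$, and let $k$ be the first index with $a_k\le2R$. The gaps of $B(x,R)\cap E$ are gaps of $E$ with index at least $k$. For $0<\beta<1$ we have $\min(u,1)\le u^\beta$, so Lemma \ref{tube} gives
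\[
N_r(B(x,R)\cap E)\le1+\sum_{i\ge0}(2Mq^iR/r)^\beta\lesssim(R/r)^\beta .
\]
Thus $\dim_A E=0$.

Otherwise, take $R=T_k$ and $r=a_k$ along a sequence of indices for which $R/r\to\infty$. Then $R\to0$. The gaps of $B(0,R)\cap D_a$ have length at most $r$ and total length $R$. By Lemma \ref{tube}, $N_r(B(0,R)\cap D_a)\ge R/(3r)$, so $\dim_A D_a=1$.
\end{proof}

\subsection{Minimal Assouad dimension}

We treat both dimensions at once.

\begin{theorem}\label{extreme}
If $C_a$ is balanced, in particular if $a$ is decreasing, then every $E\in\mathscr C_a$ satisfies
\[
\dim_A E\ge\dim_A C_a\qquad\text{and}\qquad\dim_L E\le\dim_L C_a .
\]
\end{theorem}

\begin{proof}
Let $x\in C_a$ and $0<r<R<s_1$. By \eqref{hom} and Lemma \ref{average}, and then by Lemma \ref{tube},
\[
N_r(B(x,R)\cap C_a)\sim\frac{N_r(C_a)}{N_R(C_a)}\sim\frac{N_r(E)}{N_R(E)} .
\]
Applying Lemma \ref{average} to $E$, we get
\[
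\inf_{y\in E}N_r(B(y,R)\cap E)\lesssim N_r(B(x,R)\cap C_a)\lesssim\sup_{y\in E}N_r(B(y,R)\cap E).
\]
So each of \eqref{defA} and \eqref{defL} passes from $E$ to $C_a$.
\end{proof}

This completes the proof of part (1). It also shows that two balanced Cantor sets in the same family have the same dimensions.

\subsection{The attainable values for the Assouad dimension}

We now prove part (2).

\begin{theorem}\label{intA}
If $a$ is decreasing, summable and doubling, then $\{\dim_A E:E\in\mathscr C_a\}=[\dim_A C_a,1]$.
\end{theorem}

\begin{proof}
By Theorem \ref{extreme}, all values lie in this interval. The left endpoint is attained by $C_a$. The right endpoint is attained by $D_a$, by Proposition \ref{dich}, because $T_j\ge ja_{2j}\ge ja_j/\tau$.

Let $\dim_A C_a<\alpha<1$, and let $C_b$ be the central Cantor set with lengths
\[
\ell_n=2^{-n/\alpha}\,a_{2^{m^2}}\qquad\text{for }(m-1)^2\le n<m^2,\quad m\ge1 .
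\]
These lengths are admissible since $\ell_{n+1}\le2^{-1/\alpha}\ell_n$. For $j$ in the $n$-th block, $b_j<\ell_n\le a_{2^{n+1}}\le a_j$.

The sequence $2^n\ell_n^\alpha$ is decreasing. For $\beta<\alpha$, the sequence $2^n\ell_n^\beta$ grows with ratio $2^{1-\beta/\alpha}>1$ on each of the arbitrarily long ranges $(m-1)^2\le n<m^2$, so it is not almost decreasing. Theorem \ref{cantor} gives $\dim_A C_b=\alpha$, and Proposition \ref{merge} gives $E\in\mathscr C_a$ with $\dim_A E=\alpha$.
\end{proof}

\begin{corollary}\label{centralA}
Let $K$ be a central Cantor set with lengths $\ell_n$, and suppose that $g_n=\ell_n-2\ell_{n+1}$ satisfies $g_n\le\tau g_{n+1}$ for all $n$. Then the Assouad dimensions of the complementary sets of its gap sequence fill $[\dim_A K,1]$.
\end{corollary}

\begin{proof}
Let $a$ list the gap lengths of $K$ in decreasing order. Then $\dim_A K=\dim_A C_a$, as both sets are balanced. To the gap removed from $I_p$ in the construction of $K$, assign the two gaps removed from $I_{2p}$ and $I_{2p+1}$. In this way the $j$ longest gaps yield $2j$ distinct gaps of length at least $a_j/\tau$. So $a_{2j}\ge a_j/\tau$, and Theorem \ref{intA} applies.
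\end{proof}

\section{Lower Assouad dimensions of complementary sets}\label{lower}

Part (3) follows from Theorem \ref{extreme} and the fact that $D_a$ has isolated points. It remains to prove part (4).

\begin{theorem}\label{intL}
If $a$ is decreasing and summable, and $\sup s_{n+1}/s_n<1/2$, then
\[
\{\dim_L E:E\in\mathscr C_a\}=[0,\dim_L C_a].
\]
\end{theorem}

\begin{proof}
By part (3), it suffices to attain each $\alpha$ with $0<\alpha<\dim_L C_a$. By Theorem \ref{cantor}, $2^ns_n^\beta$ is almost increasing for some $\beta>\alpha$. Hence
\[
s_{n+1}\sim s_n\qquad\text{and}\qquad s_n\gtrsim2^{-n/\beta}\ge2^{-n/\alpha}.
\]
By \eqref{mean} and the hypothesis, the mean of $a$ over the $n$-th block is comparable to $s_n$. For $n\ge1$, each term of this block lies between the means over the two neighbouring blocks. Thus $a_j\sim s_n$ on the $n$-th block, and in particular $a$ is doubling.

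Let $C_b$ be the central Cantor set with lengths $\ell_n=2^{-n/\alpha}$. On the $n$-th block, $b_j<2^{-n/\alpha}\lesssim a_j$. Theorem \ref{cantor} gives $\dim_L C_b=\alpha$, and Proposition \ref{merge} gives $E\in\mathscr C_a$ with $\dim_L E=\alpha$.
\end{proof}

\begin{corollary}
Let $K$ be a central Cantor set with lengths $\ell_n$, where $\sup\ell_{n+1}/\ell_n<1/2$. Then the Lower Assouad dimensions of the complementary sets of its gap sequence fill $[0,\dim_L K]$.
\end{corollary}

\begin{proof}
Let $a$ and $g_n$ be as in Corollary \ref{centralA} and its proof. Again $\dim_L K=\dim_L C_a$. By hypothesis $g_n\sim\ell_n$, so the gap sequence of $K$ is termwise comparable to the decreasing sequence that equals $\ell_n$ on the $n$-th block. Sorting preserves termwise inequalities, so $a_j\sim\ell_n\sim g_n$ on that block. Summing gives $s_n\sim\ell_n$, and then \eqref{mean} gives $s_n-2s_{n+1}\sim s_n$. Thus Theorem \ref{intL} applies.
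\end{proof}

\begin{rem}
The last paragraph of the proof of Theorem \ref{intL} needs only that $a$ is doubling and $a_j\gtrsim j^{-1/\alpha}$. This holds for every $0<\alpha<1$ when $a_j=1/(j\log^2(j+1))$, although $s_{n+1}/s_n\to1/2$ for this sequence. So the conclusion of the theorem holds here too. An example with gaps of this size is mentioned without proof in \cite[Section 4]{GHM}.
\end{rem}

\end{document}
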